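\documentclass[11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\SD}{SD}
\newcommand\RR{{\mathbb R}}
\newcommand\UU{{\mathbb U}}
\newcommand\0{{\mathbf 0}}
\newcommand\1{{\mathbf 1}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Breakdown points and uniform robustness\\ under gauge distances and convex losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
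\maketitle

\begin{abstract}
We determine, in every dimension, the gauges whose Fermat--Weber points are uniformly robust.
A gauge with unit ball $B$ and skewness $\sigma$ has this property exactly when, for every proper face $\Phi$ of $-\sigma B$, the ball $B$ is locally a cone at the relative interior points of $B\cap\Phi$.
In particular, a norm is uniformly robust if and only if it is polyhedral, as conjectured by Com\u{a}neci and Plastria.
We also extend their breakdown point $1/(1+\sigma)$ to all convex M-estimators of location, and we find the best constant in their bound on the deviation of a corrupted Fermat--Weber point.
\end{abstract}

\section{Introduction} \label{sec:intro}

An estimate of location is of little use if a few wrong observations can move it anywhere.
The mean has this defect, whereas the median of real numbers stays within the range of the correct observations for as long as these form a majority.
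The largest share of wrong data that an estimator withstands is called its breakdown point; see Huber~\cite{Huber} for the general theory.

The statement about the median contains two guarantees.
One is that the error is bounded for each share of wrong data below one half.
The other is that a single bound serves for all these shares.
In higher dimension the two guarantees come apart.
The Euclidean Fermat--Weber point has breakdown point $1/2$, by a theorem of Lopuha\"a and Rousseeuw~\cite{LR}, but its worst error can tend to infinity as the share of wrong data approaches this value.

Com\u{a}neci and Plastria~\cite{CP} studied both guarantees for distances given by a gauge, which need not be symmetric.
Their main theorem is that the breakdown point equals $1/(1+\sigma)$, where $\sigma$ is the skewness of the gauge.
They named the second guarantee \emph{uniform robustness}.
They proved it for polyhedral gauges, and disproved it for locally strictly convex norms and for non-polyhedral norms in the plane.

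Three questions were left in \cite[\S 9]{CP}.
The authors conjectured that every uniformly robust norm is polyhedral.
For asymmetric gauges they suggested that polyhedrality near the opposites of the skewness directions might suffice, without proposing a characterization.
Finally, they conjectured that the breakdown point of an M-estimator is that of the Fermat--Weber point for the horizon function of its loss.
Special cases of this last statement are known: dimension one is classical~\cite{Huber}, Sch\"otz~\cite{Schoetz} obtains the value $1/2$ for a class of convex functions of the distance in Hadamard spaces, and Konen and Paindaveine~\cite{KP} study M-quantiles in Hilbert spaces.
We are not aware of further progress on the first two questions.

We answer all three questions, after fixing the terminology, which follows~\cite{CP}.

\subsection{Fermat--Weber problems and M-estimators}

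A \emph{sample} $(A,w)$ is a finite set $A\subset\RR^d$ with positive weights $w_a$ of sum $w_A$.
Samples are added by adding their weight functions.
A \emph{loss} is a convex function $\rho:\RR^d\to\RR$ with bounded sublevel sets.
The \emph{M-estimates} of $(A,w)$ are the minimizers of
\begin{equation} \label{eq:objective}
    x\mapsto\sum_{a\in A}w_a\rho(x-a).
\end{equation}
If $\rho$ is a gauge, they are the \emph{Fermat--Weber points} of the sample.

\subsection{Breakdown points}

A \emph{$\tau$-corruption} of $(A,w)$ arises by removing a subsample of weight at most $\tau w_A$ and adding an arbitrary sample of the same weight.
The weight of a point may be removed in part.
Thus a $\tau$-corruption has the form
\begin{equation} \label{eq:corruption}
    (D,w')+(C,\bar w),\qquad D\subset A,\quad w'\leq w,\quad \bar w_C=w_A-w'_D\leq\tau w_A.
\end{equation}

\begin{definition}
    A loss is \emph{$\tau$-robust} if, for each sample, the M-estimates of all its $\tau$-corruptions lie in a common bounded set.
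    The supremum $\tau^\star$ of the numbers $\tau\in[0,1[$ with this property is the \emph{breakdown point}.
    The loss is \emph{uniformly robust} if $\tau^\star>0$ and, for each sample, one bounded set serves for all $\tau<\tau^\star$.
\end{definition}

\subsection{Outline}

Section~\ref{sec:gauge} collects the facts that we need about gauges and horizon functions.
In section~\ref{sec:breakdown} we show that every loss has breakdown point $1/(1+\sigma)$, where $\sigma$ is the skewness of its horizon function, and that this fails without convexity.
In section~\ref{sec:deviation} we divide the deviation bound of~\cite{CP} by $\sigma$ and show that the resulting constant is optimal.

Section~\ref{sec:gates} uses the minimax theorem to express uniform robustness without reference to weights or corruptions.
This leads in section~\ref{sec:gauges} to our main result, Theorem~\ref{th:main}, which characterizes the uniformly robust gauges by the shape of the unit ball $B$ where it touches the boundary of $-\sigma B$.
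It also shows that, for such gauges, the error is at most a constant multiple of the radius of the sample, whatever the number of points and their weights.
The local polyhedrality suggested in~\cite{CP} turns out to be sufficient but not necessary.

The conjecture on norms follows in section~\ref{sec:norms}.
There we also characterize the uniformly robust losses whose horizon function is a norm.

\section{Gauges, skewness and horizon functions} \label{sec:gauge}

We write $|\cdot|$ for the Euclidean norm, $\UU$ for its closed unit ball, and $\RR^+=[0,\infty[$.
Our reference for convex analysis is~\cite{Rock}.

A \emph{gauge} is a finite sublinear function $\gamma$ on $\RR^d$ that is positive outside the origin.
Its unit ball is $B_\gamma=\{x:\gamma(x)\leq1\}$ and its dual gauge is $\gamma^\circ(p)=\max_{x\in B_\gamma}\ip px$.
Its subdifferential and directional derivative are
\begin{align}
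    \partial\gamma(u)&=\{p\in B_{\gamma^\circ}:\ip pu=\gamma(u)\},\notag\\
    \gamma'(u;y)&=\max_{p\in\partial\gamma(u)}\ip py=\lim_{k\to\infty}\big(\gamma(ku+y)-k\gamma(u)\big). \label{eq:dirder}
\end{align}
The \emph{skewness} of $\gamma$ is $\sigma=\max_{x\neq\0}\gamma(x)/\gamma(-x)$; see~\cite{Plastria}.
The vectors $v$ with $\gamma(v)=\sigma\gamma(-v)=1$ form the non-empty set $\SD_\gamma$ of \emph{skewness directions}.
We will constantly use the second gauge
\[\beta(x):=\gamma(-x)/\sigma.\]
It satisfies $\beta\leq\gamma$, its unit ball is $B_\beta=-\sigma B_\gamma\supset B_\gamma$, and $B_\gamma\cap\partial B_\beta=-\sigma\SD_\gamma$.

The \emph{horizon function} of a loss $\rho$ is
\[\rho^\infty(z)=\lim_{k\to\infty}\frac{\rho(x+kz)-\rho(x)}{k}.\]
The quotient is non-decreasing in $k$, and the limit is sublinear in $z$ and independent of $x$ \cite[Theorem~8.5]{Rock}.
In particular,
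\begin{equation} \label{eq:lipschitz}
    \rho(x+z)\leq\rho(x)+\rho^\infty(z).
\end{equation}
As $\rho$ has bounded sublevel sets, $\rho^\infty$ is positive outside the origin.
If $\rho^\infty$ is finite, it is therefore a gauge. We then denote it by $\gamma$, and $\sigma$ and $\beta$ refer to this gauge.
Otherwise we put $\sigma=\infty$.
A gauge is its own horizon function.

\begin{lemma} \label{lem:horizon}
    Let $\rho$ be a loss with finite horizon function $\gamma$.
    \begin{enumerate}
        \item[(i)] Every subgradient of $\rho$ lies in $B_{\gamma^\circ}$.
        \item[(ii)] For every $\theta<1$ the function $\rho-\theta\gamma$ is bounded below.
        \item[(iii)] If $\gamma^\circ(q)<1$, then $\rho-\ip q\cdot$ tends to infinity at infinity. Hence $q$ is a subgradient of $\rho$ at some point.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For $q\in\partial\rho(x)$, inequality \eqref{eq:lipschitz} gives $\ip qz\leq\gamma(z)$ for all $z$, which is (i).
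    By Dini's theorem, $(\rho(ku)-\rho(\0))/k\to1$ uniformly for $u\in\partial B_\gamma$.
    So $\rho\geq\theta\gamma$ outside a compact set, which gives (ii).
    For (iii), apply (ii) with $\gamma^\circ(q)<\theta<1$; then $q$ is a subgradient at any minimizer of $\rho-\ip q\cdot$.
\end{proof}

\section{The breakdown point of M-estimators} \label{sec:breakdown}

For the upper bound we use the corruption of \cite[\S 3]{CP}, which moves a part of the sample against a skewness direction.
Monotonicity of difference quotients takes the place of homogeneity.

\begin{theorem} \label{th:breakdown}
    Every loss has breakdown point $1/(1+\sigma)$, which is read as $0$ when $\sigma=\infty$.
\end{theorem}

\begin{proof}
    We begin with the upper bound.
    Take $v\in\SD_\gamma$ if $\sigma<\infty$, and otherwise take $v$ with $\rho^\infty(v)=\infty$.
    Split a sample as $(D,w')+(C,\bar w)$ with $\bar w_C>0$ and $\sigma\bar w_C>w'_D$.
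    This is possible with $\bar w_C=\tau w_A$ for every $\tau\in\,]1/(1+\sigma),1[$.
    Replace each $c\in C$ by $c-kv$, and let $x_k$ be an M-estimate of the new sample.
    We claim that $|x_k|\to\infty$.

    Suppose instead that a subsequence converges to $x$.
    For $k\geq s\geq1$, convexity gives
    \[\rho(y+kv)-\rho(y+(k-1)v)\geq\frac{\rho(y+kv)-\rho(y)}k\geq\frac{\rho(y+sv)-\rho(y)}s.\]
    The objective at $x_k-v$ is at least its value at $x_k$. Using the last inequality with $y=x_k-c$ and passing to the limit, we obtain
    \[\sum_{c\in C}\bar w_c\frac{\rho(x-c+sv)-\rho(x-c)}s\leq\sum_{a\in D}w'_a\big(\rho(x-a-v)-\rho(x-a)\big).\]
    As $s\to\infty$, the left side tends to $\bar w_C\rho^\infty(v)$.
    This is absurd if $\rho^\infty(v)=\infty$.
    If $\sigma<\infty$, then \eqref{eq:lipschitz} yields $\bar w_C\leq w'_D\gamma(-v)=w'_D/\sigma$, again a contradiction.

    For the lower bound, let $\sigma<\infty$ and $\tau<1/(1+\sigma)$, and normalize $w_A=1$.
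    Choose $\theta\in\,]0,1[$ with $\theta(1-\tau)>\sigma\tau$.
    By Lemma~\ref{lem:horizon}(ii) there is $K\geq0$ such that $\rho(x-a)-\rho(-a)\geq\theta\gamma(x)-K$ for all $x\in\RR^d$ and $a\in A$.
    Let $x$ be an M-estimate of a corruption \eqref{eq:corruption}.
    Comparing $x$ with $\0$ and using \eqref{eq:lipschitz}, we find
    \[(1-\tau)\theta\gamma(x)-K\leq\sum_{c\in C}\bar w_c\big(\rho(-c)-\rho(x-c)\big)\leq\tau\gamma(-x)\leq\sigma\tau\gamma(x).\]
    This bounds $\gamma(x)$ independently of the corruption.
\end{proof}

Convexity cannot be omitted, even for an increasing function of $|x|$ on the line.

\begin{example}
    Let $\psi=n$ on $[4^n,4^n+n]$ for $n\geq1$, and $\psi=1$ elsewhere.
    Put $\rho(x)=\int_0^{|x|}\psi$.
    Then $\rho(x)/|x|\to1$, so $\rho$ has the horizon function of the median.
    Start from a unit weight at $0$ and move a weight $\tau>0$ to $c=4^n+n$.
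    Fix $R>0$ and let $n\geq R+1$.
    On $[-R,R]$ the objective is at least $\tau\rho(c-R)$, whereas at $R+1$ it equals $\tau\rho(c-R)-\tau n+(1-\tau)\rho(R+1)$.
    For large $n$ no minimizer lies in $[-R,R]$, so the breakdown point is $0$.
\end{example}

\section{The sharp bound on the deviation} \label{sec:deviation}

For gauges, \cite[\S\S 4--5]{CP} gives a bound of the form \eqref{eq:deviation} below, with a constant that is $\sigma$ times larger.
For $\sigma=1$, the constant in \eqref{eq:deviation} is due to Minsker~\cite[Lemma~2.1]{Minsker}, and Hsu and Sabato~\cite{HS} showed that it is valid and tight for general metric spaces.
Our proof of the inequality adapts the triangle inequality argument used in~\cite{HS,NVJ} to asymmetric distances.

\begin{theorem} \label{th:deviation}
    Let $\gamma$ be a gauge of skewness $\sigma$, let $0<\tau<1/(1+\sigma)$, and let $x$ be a Fermat--Weber point of a $\tau$-corruption of $(A,w)$.
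    Then, for every $y\in\RR^d$,
    \begin{equation} \label{eq:deviation}
        \gamma(y-x)\leq\frac{(1+\sigma)(1-\tau)}{1-(1+\sigma)\tau}\,\max_{a\in A}\gamma(y-a).
    \end{equation}
    For all such $\sigma$ and $\tau$ and every $d\geq2(1-\tau)/(1-2\tau)$, there is an instance in $\RR^d$ in which equality holds and $y\neq x$ is a Fermat--Weber point of $(A,w)$.
\end{theorem}

\begin{proof}
    Put $t=\tau/(1-\tau)<1/\sigma$, so that the constant in \eqref{eq:deviation} is $\Delta=(1+\sigma)/(1-\sigma t)$.
    In the notation \eqref{eq:corruption}, scale the weights so that $w'_D=1$; then $\bar w_C\leq t$.
    Let $g=\sum_{a\in D}w'_a\gamma(\cdot-a)$.
    Optimality of $x$ and the triangle inequality give $g(x)\leq g(y)+t\gamma(y-x)$.
    Averaging $\gamma(y-x)\leq\gamma(y-a)+\sigma\gamma(x-a)$ over $D$, we get
    \[\gamma(y-x)\leq g(y)+\sigma g(x)\leq(1+\sigma)g(y)+\sigma t\gamma(y-x),\]
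    and \eqref{eq:deviation} follows.

    For equality, note that $\Delta-1=\sigma(1+t\Delta)$, and that the condition on $d$ means $s:=(dt+1)/(d-1)\leq1$.
    Give each $\xi\in\RR^d$ the extra coordinate $\xi_0=-\frac1{dt}\sum_{i=1}^d\xi_i$ and define
    \[\gamma(\xi)=\max_{0\leq i\leq d}\max(\xi_i,-\xi_i/\sigma).\]
    This gauge has skewness at most $\sigma$.
    For $1\leq j\leq d$ let $a^j=s\1-(1+s)e_j$, and let $x=t\Delta\1$.
    Their extra coordinates are $-1$ and $-\Delta$, respectively.
    Hence
    \[\gamma(-x)=\Delta,\qquad\gamma(-a^j)=1,\qquad\gamma(x-a^j)=1+t\Delta,\]
    and the last two values equal the $j$-th coordinate of the argument.
    Moreover $\gamma(a^j-x)\geq\Delta-1=\sigma\gamma(x-a^j)$, so the skewness is exactly $\sigma$.

    We have $e_j\in\partial\gamma(-a^j)\cap\partial\gamma(x-a^j)$ and $q:=-\1/(dt)\in\partial\gamma(\0)$, while $\frac1d\sum_je_j+tq=\0$.
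    Give each $a^j$ the weight $1/d$.
    With a further weight $t$ at $y=\0$, the point $y$ is thus a Fermat--Weber point.
    Moving this weight to $x$ is a $\tau$-corruption, after which $x$ is a Fermat--Weber point.
\end{proof}

\section{Uniform robustness and gates} \label{sec:gates}

In this section $\rho$ is a loss with finite horizon function $\gamma$, so $\tau^\star=1/(1+\sigma)>0$.
We single out the moves that gain more on the correct data than a corruption below $\tau^\star$ can take back.

\begin{definition}
    A vector $z$ is \emph{safe} on a set $Y\subset\RR^d$ if
    \[\rho(y-z)+\beta(z)\leq\rho(y)\quad\text{for all }y\in Y.\]
    The loss has \emph{bounded gates} if for every finite $A\subset\RR^d$ there is $R$ with the following property: for every $x\in\RR^d$, some $z$ with $|x-z|\leq R$ is safe on $x-A$.
\end{definition}

If $\rho$ is a norm, safety on $x-A$ says that $x-z$ lies metrically between $x$ and each point of $A$.
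We borrow the word gate from this situation; compare~\cite{DS}.
By the subgradient inequality,
\begin{equation} \label{eq:safe}
    \ip fz\geq\beta(z)\quad\text{whenever $z$ is safe on $\{y\}$ and $f\in\partial\rho(y)$.}
\end{equation}

\begin{lemma} \label{lem:safe}
    If some $z\neq\0$ is safe on $x-A$, then $x$ is not an M-estimate of any $\tau$-corruption of $(A,w)$ with $\tau<\tau^\star$.
\end{lemma}

\begin{proof}
    In the notation \eqref{eq:corruption} we have $\sigma\bar w_C<w'_D$.
    By \eqref{eq:lipschitz}, passing from $x$ to $x-z$ changes the objective by at most $-w'_D\beta(z)+\bar w_C\gamma(-z)=(\sigma\bar w_C-w'_D)\beta(z)<0$.
\end{proof}

\begin{theorem} \label{th:gates}
    A loss with finite horizon function is uniformly robust if and only if it has bounded gates.
\end{theorem}

\begin{proof}
    If the gates are bounded, then Lemma~\ref{lem:safe} excludes every $x$ with $|x|>R$.

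    Conversely, let $\rho$ be uniformly robust and let $A$ be finite and non-empty.
    Fix an integer $n\geq2\,\#A/\tau^\star$.
    There are finitely many samples $(A,w)$ with $w_A=1$ whose weights are positive multiples of $1/n$.
    Choose $R$ so that $R\UU$ contains the M-estimates of all their $\tau$-corruptions for all $\tau<\tau^\star$.

    Let $\Lambda$ be the simplex of probability vectors on $A$, and put $g_\lambda=\sum_{a\in A}\lambda_a\rho(\cdot-a)$ for $\lambda\in\Lambda$.
    Let $L=B_{\beta^\circ}=-B_{\gamma^\circ}/\sigma\subset B_{\gamma^\circ}$.
    We claim that, for $\lambda\in\Lambda$ and $p$ in the interior of $L$, the function $g_\lambda-\ip p\cdot$ attains its global minimum in $R\UU$.

    A minimizer $y$ exists by Lemma~\ref{lem:horizon}(iii).
    Since $\gamma^\circ(-p)<1/\sigma$, we can choose $\tau\in[\tau^\star/2,\tau^\star[$ with $t:=\tau/(1-\tau)>\gamma^\circ(-p)$.
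    The same lemma provides $c$ with $-p/t\in\partial\rho(y-c)$.
    As $p\in\partial g_\lambda(y)$, the point $y$ minimizes
    \begin{equation} \label{eq:realized}
        (1-\tau)g_\lambda+\tau\rho(\cdot-c).
    \end{equation}
    Raise each $(1-\tau)\lambda_a$ to the next larger multiple of $1/n$.
    The new weights sum to at most $1-\tau+\#A/n\leq1$, and we add what is missing to one of them.
    This gives one of our finitely many samples, and \eqref{eq:realized} is the objective of a $\tau$-corruption of it.
    Hence $|y|\leq R$, as claimed.

    Now fix $x\in\RR^d$ and consider, on $R\UU\times(\Lambda\times L)$, the function
    \[\Psi(y;\lambda,p)=g_\lambda(y)-g_\lambda(x)+\ip p{x-y}.\]
    The claim gives $\min_{y\in R\UU}\Psi(y;\lambda,p)\leq0$ for $p$ in the interior of $L$, and by continuity for all $p\in L$.
    The function $\Psi$ is continuous, convex in $y$ and affine in $(\lambda,p)$, and both domains are compact and convex.
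    So minimum and maximum may be interchanged \cite[Corollary~37.3.2]{Rock}, and some $y\in R\UU$ satisfies
    \[0\geq\max_{\lambda,p}\Psi(y;\lambda,p)=\max_{a\in A}\big(\rho(y-a)-\rho(x-a)\big)+\beta(x-y).\]
    Thus $z=x-y$ is safe on $x-A$.
\end{proof}

\section{Uniform robustness for gauges} \label{sec:gauges}

Throughout this section the loss is a gauge $\gamma$.
A \emph{face} of a convex set is a convex subset that contains every segment of the set whose relative interior it meets.
Faces need not be exposed, and their relative interiors partition the set \cite[Theorem~18.2]{Rock}.

\begin{definition}
    A \emph{contact face} of $\gamma$ is a non-empty set $E=B_\gamma\cap\Phi$, where $\Phi$ is a proper face of $B_\beta=-\sigma B_\gamma$.
    We call $\gamma$ \emph{conical} at $u\neq\0$ if $\gamma(u+y)=\gamma(u)+\gamma'(u;y)$ for all $y$ near $\0$.
\end{definition}

For $u\in\partial B_\gamma$, the latter condition means that $B_\gamma$ coincides near $u$ with a cone with apex $u$, namely $\{x:\gamma'(u;x)\leq1\}$.
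Local conditions of this kind go back to Klee~\cite{Klee}; see also Durier~\cite{Durier}.
The union of the contact faces is $-\sigma\SD_\gamma$, and $\gamma=\beta=1$ on each of them.

To a contact face $E$ we attach the closed convex cone $N=\RR^+E$, the subspace $V=\lin E$, and
\[F=\{f\in B_{\gamma^\circ}:\ip f\cdot=1\text{ on }E\},\qquad h(y)=\max_{f\in F}\ip fy,\qquad W=\{y:\gamma(y)=h(y)\}.\]
Let $u\in\relint E$.
A linear function that attains its maximum over $E$ at $u$ is constant on $E$.
Hence $F=\partial\gamma(u)$ and $h=\gamma'(u;\cdot)\leq\gamma$.
The elements of $F$ agree on $V$, so
\begin{equation} \label{eq:hlinear}
    h(y+v)=h(y)+\ip fv\quad\text{for }y\in\RR^d,\ v\in V,\ f\in F.
\end{equation}
It follows that $\gamma$ is conical at $u$ if and only if $u$ is an interior point of $W$.

The set $W$ is invariant under positive scalings.
Since $\gamma=h$ on $N$, the triangle inequality and \eqref{eq:hlinear} give $W+N\subset W$.
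Finally, $u$ is interior to $N$ relative to $V$, so there is $\mu>0$ such that $ku-v\in N$ whenever $v\in V$ and $k\geq\mu|v|$.
Consequently,
\begin{equation} \label{eq:push}
    v\in V,\quad y+v\in W,\quad k\geq\mu|v|\qquad\Longrightarrow\qquad y+ku\in W.
\end{equation}

\subsection{Sufficiency}

\begin{proposition} \label{prop:sufficient}
    Suppose that $\gamma$ is conical on the relative interior of every contact face.
    Then there is $\varepsilon>0$ such that, for every $x\neq\0$, some non-zero vector is safe on $x+\varepsilon\gamma(x)B_\gamma$.
\end{proposition}

\begin{proof}
    We first show that every $u\in\partial B_\gamma$ has an open neighbourhood in $\RR^d$ on which some $z\neq\0$ is safe.
    If $\beta(u)<1$, then $z=u/2$ satisfies $\gamma(u-z)+\beta(z)<\gamma(u)$, and continuity suffices.

    If $\beta(u)=1$, let $\Phi$ be the face of $B_\beta$ with $u\in\relint\Phi$.
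    Put $E=B_\gamma\cap\Phi$ and choose $u_0\in\relint E$.
    For small $\delta>0$, the vector $z=u-\delta u_0$ lies in $(1-\delta)\Phi$, so $\beta(z)=1-\delta$.
    Since $u,u_0\in E$, we also have $z\in V$ and $\ip fz=1-\delta$ for $f\in F$.
    If $y$ is near $u$, then $y-z$ is near $\delta u_0$, which is an interior point of $W$.
    So \eqref{eq:hlinear} gives
    \[\gamma(y-z)=h(y-z)=h(y)-\beta(z)\leq\gamma(y)-\beta(z).\]

    These neighbourhoods cover the compact set $\partial B_\gamma$.
    Hence there is $\varepsilon>0$ such that each set $u+\varepsilon B_\gamma$ with $u\in\partial B_\gamma$ lies in one of them.
    The statement follows by homogeneity.
\end{proof}

\subsection{Necessity}

We now assume bounded gates.
Replacing $A$ by $-A$, we use this property for sets of the form $x+A$.
The first consequence is that $\gamma$ is conical in each direction separately.

\begin{lemma} \label{lem:radial}
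    Suppose that $\gamma$ has bounded gates.
    Let $E=B_\gamma\cap\Phi$ be a contact face, $u\in\relint E$ and $y\in\RR^d$.
    Then $ku+y\in W$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
    For $k\geq1$ choose $z_k$ safe on $ku+\{\0,y\}$ so that the points $x_k=ku-z_k$ stay bounded.
    Then
    \[k=\beta(ku)\leq\beta(x_k)+\beta(z_k)\leq\gamma(x_k)+\beta(z_k)\leq\gamma(ku)=k.\]
    Thus $\beta(x_k)=\gamma(x_k)$ and $\beta(z_k)=k-\gamma(x_k)$.
    If $x_k$ and $z_k$ are non-zero, then $u$ is a convex combination, with positive coefficients, of the points $x_k/\beta(x_k)$ and $z_k/\beta(z_k)$ of $B_\beta$.
    Since $\Phi$ is a face, $x_k/\beta(x_k)\in\Phi\cap B_\gamma$.
    So $x_k\in N$, and this is also true if $x_k=\0$ or $z_k=\0$.

    Safety at $ku+y$ now reads $\gamma(x_k+y)-\gamma(x_k)\leq\gamma(ku+y)-k$.
    By \eqref{eq:dirder}, an accumulation point $v\in N$ of $(x_k)$ satisfies $\gamma(v+y)\leq\gamma(v)+h(y)=h(v+y)$.
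    Hence $y+v\in W$, and \eqref{eq:push} applies.
\end{proof}

It remains to find one $k$ that works for all $y\in\UU$, although each bound on the gates concerns only finitely many points.
We do this by constructing a finite set that forces safe vectors to lie in $V$.
Since $\Phi$ need not be exposed, the construction runs along a chain of faces.

\begin{proposition} \label{prop:necessary}
    If $\gamma$ has bounded gates, then it is conical on the relative interior of every contact face.
\end{proposition}

\begin{proof}
    Let $E=B_\gamma\cap\Phi$ be a contact face.
    A proper face of a convex set lies in an exposed face of smaller dimension than the set \cite[Corollary~18.1.3 and Theorem~11.6]{Rock}.
    So there is a chain $B_\beta\supsetneq\Phi_1\supsetneq\dots\supsetneq\Phi_m=\Phi$ in which each set is an exposed face of the previous one.
    Write $\Phi_1=\{y\in B_\beta:\ip py=1\}$, where $\ip p\cdot\leq\beta$.
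    As $\Phi_1$ lies in a hyperplane that misses the origin, for $j\geq2$ there is a \emph{linear} function $\ell_j$ that is non-negative on $\Phi_{j-1}$ and vanishes there exactly on $\Phi_j$.

    Let $N_j,V_j,F_j,h_j,W_j$ belong to the contact face $E_j=B_\gamma\cap\Phi_j$, and let $u_j\in\relint E_j$ be arbitrary.
    From $\ip p\cdot\leq\beta\leq\gamma$ we get $p\in F_j$ and
    \begin{equation} \label{eq:cones}
    \begin{split}
        \RR^+\Phi_j&=\{y:\beta(y)\leq\ip py,\ \ell_i(y)=0\text{ for }2\leq i\leq j\},\\
        N_j&=\{y:\gamma(y)\leq\ip py,\ \ell_i(y)=0\text{ for }2\leq i\leq j\}.
    \end{split}
    \end{equation}
    Put $Z_1=\RR^d$ and, for $j\geq2$,
    \[Z_j=\{z:\ell_i(z)=0\text{ for }2\leq i<j,\ \ell_j(z)\geq0\}.\]
    These are closed cones with $Z_j+V_j=Z_j$, and $\RR^+\Phi_j\subset Z_{j+1}$ for $j<m$.

    \medskip\noindent
    \emph{Step 1. If $z\in Z_j$ and $\ip{f-p}z\geq0$ for all $f\in F_j$, then $z\in V_j$.}

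    The hypothesis says that $h_j(-z)\leq\ip p{-z}$.
    By Lemma~\ref{lem:radial}, for large $k$ the point $y=ku_j-z$ satisfies $\gamma(y)=k+h_j(-z)\leq\ip py$.
    If $j=1$, this means $y\in N_1$.
    If $j\geq2$, then \eqref{eq:cones} gives $y\in N_{j-1}$, so $0\leq\ell_j(y)=-\ell_j(z)\leq0$ and $y\in N_j$.
    In both cases $z=ku_j-y\in V_j$.

    \medskip\noindent
    \emph{Step 2. There is a finite set $S_j$ with the following property. If $x\in V_j+\UU$ and $x+S_j\subset W_j$, then every $z\in Z_j$ that is safe on $x+S_j$ lies in $V_j\cap\RR^+\Phi_j$.}

    By Step~1 and compactness, there is $\eta>0$ such that $\min_{f\in F_j}\ip{f-p}{z'}\leq-\eta$ for all unit vectors $z'\in Z_j\cap V_j^\perp$.
    Choose $\delta>0$ with $2\delta\diam F_j<\eta$, and a finite set $S_j$ such that every unit vector is within distance $\delta$ of $\delta S_j$.

    Let $x=v+e$, with $v\in V_j$ and $e\in\UU$, and $z$ be as in the statement.
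    For $s\in S_j$ choose $f_s\in F_j$ maximizing $\ip\cdot{e+s}$.
    By \eqref{eq:hlinear}, $\ip{f_s}{x+s}=h_j(x+s)=\gamma(x+s)$.
    So $f_s\in\partial\gamma(x+s)$, and \eqref{eq:safe} gives
    \begin{equation} \label{eq:fs}
        \ip{f_s}z\geq\beta(z)\geq\ip pz\quad\text{for all }s\in S_j.
    \end{equation}
    Suppose that $z\notin V_j$, and let $z'\in Z_j$ be its orthogonal projection to $V_j^\perp$, scaled to unit length.
    Choose $f\in F_j$ with $\ip{f-p}{z'}\leq-\eta$, and $s\in S_j$ with $|z'+\delta s|\leq\delta$.
    Since $\ip{f_s-f}{e+s}\geq0$, we have
    \[\ip{f_s-f}{z'}\leq\ip{f_s-f}{z'+\delta(e+s)}\leq2\delta\diam F_j<\eta.\]
    Hence $\ip{f_s-p}{z'}<0$.
    But $f_s-p$ is orthogonal to $V_j$, so $\ip{f_s-p}z<0$, contrary to \eqref{eq:fs}.
    Therefore $z\in V_j$.
    The two ends of \eqref{eq:fs} are then equal, so $\beta(z)=\ip pz$, and $z\in\RR^+\Phi_j$ by \eqref{eq:cones}.

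    \medskip\noindent
    \emph{Step 3. Induction along the chain.}
    Consider the statement
    \begin{description}
        \item[$(P_j)$] there is a finite set $A_j$ such that, for every $x\in N_j+\UU$, every vector that is safe on $x+A_j$ lies in $Z_j$.
    \end{description}
    Statement $(P_1)$ holds with $A_1=\emptyset$.
    We show that $(P_j)$ implies that $\gamma$ is conical at $u_j$ and, if $j<m$, that $(P_{j+1})$ holds.
    The case $j=m$ then proves the proposition.

    Let $R$ bound the gates for the sets $x+A$, where $A=A_j\cup S_j\cup\{\0\}$.
    Take any $e\in\UU$.
    By Lemma~\ref{lem:radial} there is $k>0$, possibly depending on $e$, such that $x=ku_j+e$ and all points of $x+S_j$ lie in $W_j$.
    Choose $z$ safe on $x+A$ with $|x-z|\leq R$.
    Then $z\in Z_j$ by $(P_j)$, and so $z\in V_j$ by Step~2.
    Safety at $x$ and \eqref{eq:hlinear} yield
    \[\gamma(x-z)\leq h_j(x)-\beta(z)\leq h_j(x)-\ip pz=h_j(x-z).\]
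    Thus $e+v\in W_j$, where $v=ku_j-z\in V_j$ and $|v|\leq R+1$.
    By \eqref{eq:push} we get $e+k_0u_j\in W_j$ for $k_0=\mu(R+1)$, a number that does not depend on $e$.
    Hence $u_j+\UU/k_0\subset W_j$, and $\gamma$ is conical at $u_j$.

    If $j<m$, we can now choose $k_1>0$ with $k_1u_j+S_j+\UU\subset W_j$, and we put $A_{j+1}=A_j\cup(k_1u_j+S_j)$.
    Let $x\in N_{j+1}+\UU\subset N_j+\UU$ and let $z$ be safe on $x+A_{j+1}$.
    Then $z\in Z_j$ by $(P_j)$.
    Moreover $x+k_1u_j+S_j\subset N_j+W_j\subset W_j$.
    Step~2, applied at $x+k_1u_j$, gives $z\in\RR^+\Phi_j\subset Z_{j+1}$.
    This is $(P_{j+1})$.
\end{proof}

\subsection{The characterization}

\begin{theorem} \label{th:main}
    For a gauge $\gamma$ on $\RR^d$ with skewness $\sigma$, the following are equivalent.
    \begin{enumerate}
        \item[(a)] The gauge $\gamma$ is uniformly robust.
        \item[(b)] For every proper face $\Phi$ of $-\sigma B_\gamma$, the gauge $\gamma$ is conical at every relative interior point of $B_\gamma\cap\Phi$.
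        \item[(c)] There is a constant $\kappa$, depending only on $\gamma$, such that
        \[\gamma(x-y)\leq\kappa\max_{a\in A}\gamma(y-a)\]
        for every sample $(A,w)$, every $y\in\RR^d$, and every Fermat--Weber point $x$ of a $\tau$-corruption of $(A,w)$ with $\tau<1/(1+\sigma)$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Theorem~\ref{th:gates} and Proposition~\ref{prop:necessary} show that (a) implies (b), and (c) plainly implies (a).
    Assume (b) and take $\varepsilon$ from Proposition~\ref{prop:sufficient}.
    If $\varepsilon\gamma(x-y)>\max_{a\in A}\gamma(y-a)$, then $x-A\subset(x-y)+\varepsilon\gamma(x-y)B_\gamma$.
    So a non-zero vector is safe on $x-A$, and Lemma~\ref{lem:safe} excludes $x$.
    This gives (c) with $\kappa=1/\varepsilon$.
\end{proof}

The contact faces lie in $-\sigma\SD_\gamma$, so we can confirm the suggestion of \cite[\S 9]{CP}.

\begin{corollary} \label{cor:local}
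    A gauge that is conical at every point of $-\SD_\gamma$ is uniformly robust.
    This applies in particular if it is polyhedral in a neighbourhood of $-\SD_\gamma$.
\end{corollary}

The next two examples show that neither hypothesis of this corollary is necessary.

\begin{example} \label{eg:cone}
    Let $d\geq2$, $s>1$ and $B_\gamma=\conv(\UU\cup\{se_1\})$.
    Then $B_\gamma\subset s\UU\subset-sB_\gamma$ and $\gamma(-e_1)=s\gamma(e_1)$, so $\sigma=s$.
    All points of $B_\gamma$ except $se_1$ are interior to $s\UU$.
    The only contact face is therefore $\{se_1\}$, near which $B_\gamma$ is a circular cone.
    Hence $\gamma$ is uniformly robust.

    For $d\geq3$ this ball is not polyhedral near any of its boundary points.
    For $d=2$ the example shows that the planar characterization of~\cite{CP}, which is proved there for norms, does not hold for gauges.
    As $s\searrow1$, the gauge tends to the Euclidean norm and its breakdown point tends to $1/2$.
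\end{example}

\begin{example}
    Let $0<c<1$, and let $B_\gamma\subset\RR^2$ consist of the points within Euclidean distance $1$ of the segment $[-1,1]\times\{c\}$.
    Put $s=(1+c)/(1-c)$ and let $u=(0,1+c)$ be the midpoint of the upper edge.
    Then $-sB_\gamma=u+s(B_\gamma-u)$.
    So $\sigma=s$, and $B_\gamma$ meets the boundary of $-\sigma B_\gamma$ exactly in its upper edge, which lies in the relative interior of the upper edge of $-\sigma B_\gamma$.
    This is the only contact face, and $\gamma$ is linear near its relative interior points.
    Hence $\gamma$ is uniformly robust, although it is differentiable outside the origin and is not conical at the endpoints of the contact face.
\end{example}

The first hypothesis of Corollary~\ref{cor:local} is necessary for the skewed norms of~\cite{Plastria}, which include the gauges that define geometric quantiles~\cite{Chaudhuri}.

\begin{corollary}
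    Let $\nu$ be a norm and $0<\nu^\circ(q)<1$.
    The gauge $\gamma=\nu-\ip q\cdot$ is uniformly robust if and only if $\nu$ is conical at every point of the face $\partial\nu^\circ(q)$ of $B_\nu$.
\end{corollary}

\begin{proof}
    With $\theta=\nu^\circ(q)$ we have $\sigma=(1+\theta)/(1-\theta)$ and $\gamma-\beta=2(\theta\nu-\ip q\cdot)/(1+\theta)$.
    So the contact faces generate the same rays as $\partial\nu^\circ(q)$.
    On a proper face $\Phi$ of $B_\beta$, the function $\gamma=\sigma\beta-2\ip q\cdot$ is affine and at least $1$.
    If it equals $1$ at a relative interior point, then $B_\gamma\cap\Phi=\Phi$.
    Every point of $B_\gamma\cap\partial B_\beta$ thus lies in the relative interior of a contact face.
    Finally, $\gamma$ and $\nu$ are conical at the same points, since their difference is linear.
    Now apply Theorem~\ref{th:main}.
\end{proof}

\section{Uniform robustness for norms} \label{sec:norms}

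For $\sigma=1$, Theorem~\ref{th:main} gives the conjecture of Com\u{a}neci and Plastria.

\begin{corollary} \label{cor:norms}
    A norm on $\RR^d$ is uniformly robust if and only if it is polyhedral.
\end{corollary}

\begin{proof}
    The contact faces of a norm $\gamma$ are all the non-empty proper faces of $B_\gamma$.
    So condition (b) says that $\gamma$ is conical at every point of $\partial B_\gamma$, which is true if $B_\gamma$ is a polytope.
    Conversely, if $B_\gamma$ coincides near $u$ with a cone with apex $u$, then some neighbourhood of $u$ contains no extreme point of $B_\gamma$ except possibly $u$.
    Finitely many such neighbourhoods cover $\partial B_\gamma$, so there are finitely many extreme points.
\end{proof}

The result extends to all losses with the largest possible breakdown point, $1/2$.
The necessity part below does not use Proposition~\ref{prop:necessary}, so it gives a second proof of the conjecture.

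\begin{theorem} \label{th:symmetric}
    Let $\rho$ be a loss whose horizon function $\gamma$ is a norm.
    Then $\rho$ is uniformly robust if and only if $\gamma$ is polyhedral and there is $r\geq0$ such that
    \begin{equation} \label{eq:huber}
        \rho(x)=\min_{|y|\leq r}\big(\rho(y)+\gamma(x-y)\big)\quad\text{for all }x\in\RR^d.
    \end{equation}
\end{theorem}

\begin{proof}
    Here $\beta=\gamma$.
    Assume first that $\rho$ is uniformly robust, so that it has bounded gates.
    The case $A=\{\0\}$ and \eqref{eq:lipschitz} give \eqref{eq:huber}.
    For $p\in B_{\gamma^\circ}$ put $\rho_p=\rho-\ip p\cdot$.
    If $z$ is safe on $\{y\}$, then $\rho_p(y-z)\leq\rho_p(y)$.
    In particular, $\rho_p$ attains its minimum at some point $y_p\in r\UU$.

    Let $A$ be the vertex set of a $d$-dimensional simplex $T$, and let $R$ bound its gates.
    Let $p$ be an exposed point of $B_{\gamma^\circ}$, say $\partial\gamma(u)=\{p\}$.
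    For $a\in A$, relations \eqref{eq:lipschitz} and \eqref{eq:dirder} give
    \[\rho_p(ku-a)-\rho_p(y_p)\leq\gamma(ku-a-y_p)-\ip p{ku-a-y_p}\longrightarrow0\quad\text{as }k\to\infty.\]
    The gates provide $x_k\in R\UU$ with $\rho_p(x_k-a)\leq\rho_p(ku-a)$ for all $a\in A$.
    If $x_p$ is an accumulation point of $(x_k)$, then all points of $x_p-A$ minimize $\rho_p$, and by convexity so do all points of $x_p-T$.
    Hence $\rho$ has gradient $p$ in the interior of $x_p-T$.

    The simplices $x_p-T$ that belong to distinct exposed points therefore have disjoint interiors.
    They have the same volume and lie in the bounded set $R\UU-T$, so there are only finitely many of them.
    By Straszewicz's theorem the exposed points are dense among the extreme points \cite[Theorem~18.6]{Rock}.
    Thus $B_{\gamma^\circ}$ is a polytope and $\gamma$ is polyhedral.

    Conversely, let $\gamma$ be polyhedral, assume \eqref{eq:huber}, and fix a sample $(A,w)$.
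    By Proposition~\ref{prop:sufficient}, for all sufficiently large $|x|$ some $z\neq\0$ is safe on $x-A+r\UU$ with respect to the loss $\gamma$.
    Let $a\in A$ and $q\in\partial\rho(x-a)$, and let $y$ attain the minimum in \eqref{eq:huber} for the point $x-a$.
    Then
    \[\ip q{x-a-y}\geq\rho(x-a)-\rho(y)=\gamma(x-a-y).\]
    With Lemma~\ref{lem:horizon}(i) this shows $q\in\partial\gamma(x-a-y)$, and \eqref{eq:safe} gives $\ip qz\geq\gamma(z)$.
    At any other point, a subgradient $q$ of $\rho$ satisfies $\ip qz\geq-\gamma(z)$.
    If less than half of the weight is corrupted, every subgradient of the objective at $x$ therefore has a positive scalar product with $z$.
    So $x$ is not an M-estimate.
\end{proof}

\begin{example}
    Let $H$ be Huber's function, equal to $t^2/2$ for $|t|\leq1$ and to $|t|-1/2$ otherwise.
    The loss $\sum_iH(x_i)$ satisfies \eqref{eq:huber} and has the $\ell_1$-norm as its horizon function, so it is uniformly robust.
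    The loss $H(|x|)$ is not uniformly robust for $d\geq2$, since its horizon function is Euclidean.
    The loss $\sqrt{1+t^2}$ violates \eqref{eq:huber}, so it is not uniformly robust even on the line.
    All three have breakdown point $1/2$.
\end{example}

\section{Final remarks}

The breakdown point of a convex loss depends on a single number, the skewness of its horizon function.
Uniform robustness is a finer property.
Theorem~\ref{th:gates} characterizes it for every loss of positive breakdown point, and Theorems~\ref{th:main} and~\ref{th:symmetric} make the condition geometric for all gauges and for all losses with a symmetric horizon function.
We do not have a geometric form of the condition for non-homogeneous losses with an asymmetric horizon function.

The proof of \eqref{eq:deviation} uses only the triangle inequality and the bound on the skewness.
It therefore applies in every quasi-metric space whose distance satisfies $\operatorname{dist}(x,y)\leq\sigma\operatorname{dist}(y,x)$, and shows that the breakdown point is at least $1/(1+\sigma)$ there too.
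The linearity along segments considered in \cite[\S 9]{CP} is not needed for this.
Our examples of equality in \eqref{eq:deviation} require a lower bound on the dimension, and we have not determined the best constant in smaller dimensions.

\end{document}
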